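\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\calO}{\mathcal O}
\newcommand{\calH}{\mathcal H}
\newcommand{\calF}{\mathcal F}
\newcommand{\vp}{\varphi}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bH}{\mathbf H}
\newcommand{\bz}{\mathbf z}
\newcommand{\bc}{\mathbf c}
\newcommand{\La}{L_{p,\alpha}}
\newcommand{\Lb}{L_{p,\beta}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

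\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Zeros of critical slope $p$-adic $L$-functions]{The zeros of critical slope $p$-adic $L$-functions in arbitrary weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Newton polygon of the critical slope $p$-adic $L$-function of an ordinary newform, apart from a finite initial segment, for every weight $k\ge2$ and every prime $p$ not dividing the level, with no hypothesis on $\mu$-invariants. The answer involves the Iwasawa invariants of finitely many bounded measures and the base $p$ digits of $k-2$. This extends a theorem of Loeffler and Zerbes in weight $2$. We also relate the $\mu$-invariants which occur to the local splitting of the Galois representation, and we compute the unexplained constant in the $5$-adic examples of Pollack and Stevens in terms of Kubota--Leopoldt $\lambda$-invariants.
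\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $f$ be a cuspidal newform of weight $k\ge2$ and level $N$, and let $p\nmid N$ be a prime at which $f$ is ordinary. Put $h=k-1$. The Hecke polynomial of $f$ at $p$ has a unit root $\alpha$ and a root $\beta$ of valuation $h$. To $\alpha$ one attaches a bounded measure $\La$ on $\Zp^\times$, characterised by its relation with the critical $L$-values of the twists of $f$ \cite{AV,Vi}. For $\beta$ interpolation does not single out an $L$-function, but there are constructions due to Kato \cite{Ka} and to Pollack and Stevens \cite{PS1,PS2}.

We assume throughout that the Galois representation of $f$ is non-split at $p$. Both constructions then give a distribution $\Lb$ of order $h$ such that
\begin{equation}\label{eq:interp}
 \Lb(\chi^j\omega)=(\alpha/\beta)^n\,\La(\chi^j\omega)\qquad(0\le j<h)
\end{equation}
for every character $\omega$ of conductor $p^n>1$, where $\chi(z)=z$. For odd $p$, Hansen \cite[Theorem 1.2.1]{Ha} has shown that the two constructions agree. (In the split case $\Lb$ vanishes at all these characters, and its zeros are described by Lemma \ref{lem:divide} below.)

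Put $r_n=1/(p^n(p-1))$. For quadratic twists of $X_0(11)$, the computations of Pollack and Stevens \cite{PS1} exhibit two patterns (see also \cite[\S1.1]{LZ}). When $p=3$, or $p=5$ and the twist is imaginary, the number of zeros of $\Lb$ of valuation $>r_n$ appears to be $p^n(p-1)+\lambda(\La)$. When $p=5$ and the twist is real, it appears to be $p^n-1+\epsilon$, for an unidentified integer $\epsilon\ge0$.

Loeffler and Zerbes \cite{LZ} studied these patterns with the Wach module methods of \cite{LLZ}. For $k\le p-1$ they expressed $\Lb$ explicitly in terms of $\La$ and a second bounded measure $L_{p,1}$. For $k=2$ and $p$ odd they deduced that the first pattern holds if $\delta=\mu(\La)-\mu(L_{p,1})$ is less than $1/(p-1)^2$, and that the second holds, with $\epsilon=\lambda(L_{p,1})$, if $\delta>1/(p-1)$. The invariants of $L_{p,1}$ were not evaluated, so the $5$-adic examples were explained only conditionally. We know of no later work which determines these Newton polygons for $k>2$, for $p=2$, or for the intermediate values of $\delta$.

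\subsection{Statement of the main results}

Put $\rho=\alpha/\beta$ and $\xi=p^h\rho$. Then $\xi$ is a unit different from $1$. Let $B_n$ be the Bernoulli numbers, and set
\[
 \kappa=(-1)^{h-1}(h-1)!,\qquad
 \theta=\begin{cases}\dfrac{B_h}{h(1-\xi)}&\text{if }(p-1)\mid h,\\ 0&\text{otherwise.}\end{cases}
\]
With $t=\log(1+\pi)$, we shall see that
\begin{equation}\label{eq:a}
 a=\frac{\kappa}{1-\rho}+\theta t^h+\sum_{m\ge1}\frac{B_{m+h}}{m+h}\cdot\frac{t^{m+h}}{m!\,(1-\xi p^m)}
\end{equation}
is a power series in $\pi$ which converges on the open unit disc. We write $\mm$ for the inverse Mellin transform of \S\ref{sec:notation}.

In the first two theorems $p$ and $k$ are arbitrary, and $\Lb$ may be any distribution of order $h$ satisfying \eqref{eq:interp}.

\begin{lettertheorem}\label{thmA}
There are an explicit constant $C\ne0$ and a bounded measure $L_{p,1}$ such that
\[ C\,\Lb=L_{p,1}\,\mm\big((t/\pi)^h\big)+\La\,\mm(a).\]
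\end{lettertheorem}

For $k\le p-1$ this is the decomposition of \cite{LZ}, up to unit scalars.

The zeros are governed by the following function. Let $w$ be the sum of the base $p$ digits of $k-2$. Write $k-2$ as a sum of $w$ powers of $p$, and let $H_d$ be the sum of the $d$ smallest of them. Let $J$ consist of the least positive integer congruent to $h$ modulo $p-1$, together with the integers
\[ p(1+H_d),\qquad 0\le d<w,\quad d\equiv w \pmod{p-1}.\]
For $l\ge0$, let $m_l$ be the least positive integer congruent to $-h$ modulo $(p-1)p^l$. For $r_1\le\sigma\le r_0$ put
\[
 \nu^-(\sigma)=\min_{j\in J}\big\{\ord((j-1)!)-j\sigma\big\},\qquad
 \nu^+(\sigma)=\min_{l\ge0}\big\{pm_l\sigma-\ord(m_l!)-l-1\big\},
\]
and $\nu=\min(\nu^-,\nu^+)$. This function depends only on $p$ and $k$.

Fix a character $\eta$ of the torsion subgroup $\Delta$ of $\Zp^\times$. Let $\mu_1,\lambda_1$ and $\mu_2,\lambda_2$ be the Iwasawa invariants of the $\eta$-components of $L_{p,1}$ and $\La$ respectively, and put $\delta=\mu_2-\mu_1$. In Definition \ref{def:L1n} we write down bounded measures $L_{1,n}$, depending periodically on $n$, with invariants $\mu_{1,n},\lambda_{1,n}$. They are all equal to $L_{p,1}^\eta$ unless $(p-1)\mid h$. Let $e$ be the ramification index of the coefficient field.

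\begin{lettertheorem}\label{thmB}
If $p^n>e(h+\lambda_2+\lambda_{1,n})$, then for $r_{n+1}\le s\le r_n$ the valuation of $C\Lb^\eta$ on the closed disc of radius $p^{-s}$ is
\[
 v_s(C\Lb^\eta)=h(p^{n+1}s-n-1)+\min\big\{\mu_2+\lambda_2s+\nu(p^ns),\ \mu_{1,n}+(\lambda_{1,n}-h)s\big\}.
\]
\end{lettertheorem}

This gives the valuations of all but finitely many zeros, and the number of the remaining ones. For example, suppose that $k\le p-1$ and $\delta<\frac{k-1}{(p-1)(p+1-k)}$. Then for $n\gg0$ there are $p^n(p-1)(p+1-k)$ zeros of valuation $r_n/(p+1-k)$, there are $(k-2)p^n(p-1)$ zeros of valuation $r_n$, and there are $p^n(p-1)+\lambda_2$ zeros of valuation $>r_n$. Other cases are worked out in \S\ref{sec:L}.

Our remaining results concern the invariants of $L_{p,1}$. Here $\Lb$ is Kato's function, and we assume
\begin{equation}\tag{H}
 \text{$p$ is odd; and if $k>2$ and $k\equiv1$ or $2\bmod(p-1)$, then $\xi-1$ is a unit.}
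\end{equation}
Let $T$ be a $G_\QQ$-stable lattice in the dual $V_f^*$ of the representation attached to $f$, let $\varpi$ be a uniformiser, and put $\bar T=T/\varpi T$. Let $c(T)=\ord(\varpi^i)$, where $i$ is maximal such that $T/\varpi^iT$ is split at $p$. Each $G_{\Qp}$-stable line $\calF\subset\bar T$ defines a dual Selmer group $\fX(\calF)$ (\S\ref{sec:selmer}). There is always the ordinary line $\bar T^+$, and $\fX(\bar T^+)$ is finite exactly when the algebraic $\mu$-invariant of $T$ in the $\eta$-component is zero. If $c(T)>0$ there is one other stable line $\calF'$.

\begin{lettertheorem}\label{thmC}
Assume \textup{(H)}, and suppose that $\fX(\bar T^+)$ is finite. Then $\delta\le c(T)$. If $c(T)>0$, equality holds if and only if $\fX(\calF')$ is finite.
\end{lettertheorem}

For irreducible $\bar T$, the two finiteness conditions are instances of Greenberg's $\mu=0$ conjecture (cf.\ \cite{Gr}), for $f$ and for its companion form \cite{Gro}. We do not prove them. In the situation of the second Pollack--Stevens pattern, however, no such hypothesis is needed.

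Let $\lambda(\tau)$ denote the $\lambda$-invariant of the Kubota--Leopoldt function $L_p(s,\tau)$, with $\lambda(1)=-1$. Let $g_\ell$ be the number of primes above $\ell$ in the cyclotomic $\Zp$-extension $\QQ_\infty$. We write $[P]$ for $1$ or $0$ according as $P$ is true or false.

\begin{lettertheorem}\label{thmD}
Let $f$ correspond to an elliptic curve $A/\QQ$ without complex multiplication, let $p$ be odd and let $\eta=1$. Suppose that $A[p]$ is reducible, and that its constituent $\tau$ which is unramified at $p$ is even. Then for $n\gg0$ the function $\Lb^\eta$ has $p^n(p-1)$ zeros of valuation $r_n$ and $p^n-1+\lambda_1$ zeros of valuation $>r_n$, and
\[
 \lambda_1=1+2\lambda(\tau)+\sum_{\ell\mid N}g_\ell\big([\tau(\ell)\equiv1]+[\tau(\ell)\equiv\ell]-[a_\ell(f)\equiv\ell]\big)+(\lambda_2-\lambda^{\mathrm{alg}}).
\]
Here the congruences are modulo $p$, we put $\tau(\ell)=0$ if $\tau$ ramifies at $\ell$, and $\lambda^{\mathrm{alg}}$ is the $\lambda$-invariant of the Selmer group of $A$ over $\QQ_\infty$.
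\end{lettertheorem}

The last term vanishes by Mazur's main conjecture, which is proved in this setting by Castella, Grossi and Skinner \cite{CGS} when $\tau(p)\ne1$, and in the preprint \cite{KY} of Keller and Yin in general. For $p=5$ and the twist of $X_0(11)$ by a real quadratic character $\chi_D$ of conductor prime to $5$, we obtain
\[ \epsilon=1+2\lambda(\chi_D)+[\chi_D(11)=1].\]

The series $a$, the use of the Mellin transform, and the shape of the Wach module all come from \cite{LZ}. The main new step is Proposition \ref{prop:annulus}: on each annulus, two terms and a constant dominate an expansion of $a/t^h$, and their slopes have different signs, so they cannot cancel. The digit calculation which evaluates these terms has an analogue in Gekeler's work on Goss polynomials \cite{Ge}. The d\'evissage in the proof of Theorem \ref{thmD} is modelled on Greenberg and Vatsal \cite{GV}, who treat $\La$ for odd $\tau$. The shape of the answer is suggested by the formula of Bella\"iche and Dasgupta for critical Eisenstein series \cite{BD}.

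\subsection{Notation}\label{sec:notation}

Let $E/\Qp$ be a finite extension containing the coefficients of $f$, with ring of integers $\calO$, uniformiser $\varpi$ and residue field $\FF$. We normalise $\ord(p)=1$. The sum of the base $p$ digits of $m$ is $s_p(m)$, so that $\ord(m!)=(m-s_p(m))/(p-1)$.

\subsubsection{Distributions}
We identify $\Gamma=\Gal(\Qp(\mu_{p^\infty})/\Qp)$ with $\Zp^\times$ by the cyclotomic character $\chi$. Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Then $\Gamma=\Delta\times\Gamma_1$ with $\Gamma_1=1+q\Zp$. Fix a generator $\gamma_1$ of $\Gamma_1$, and put $u=\chi(\gamma_1)$, $X=\gamma_1-1$ and $\Lambda=\calO[[X]]$.

Let $\calH\subset E[[X]]$ and $\BB\subset E[[\pi]]$ be the rings of series which converge on the open unit disc. They are the algebras of distributions on $\Gamma_1$ and on $\Zp$. A distribution $F$ on $\Gamma$ is the same as a family of components $F^\eta\in\calH$. Push-forward along $z\mapsto1+qz$ defines a continuous linear bijection
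\[ \mm:\BB\longrightarrow\calH,\]
which carries $\calO[[\pi]]$ onto $\Lambda$.

The ring $\BB$ has the operators $\vp(\pi)=(1+\pi)^p-1$, $\gamma(\pi)=(1+\pi)^{\chi(\gamma)}-1$ and $\partial=(1+\pi)\,d/d\pi=d/dt$, and the usual left inverse $\psi$ of $\vp$. For odd $p$ we have $\mm(F)\cdot(1+\pi)=(1+\pi)\vp(F)$.

\subsubsection{Newton polygons}
For $F=\sum c_i\pi^i\in\BB$ and $s>0$, put $v_s(F)=\min_i(\ord c_i+is)$, and similarly on $\calH$. This is a valuation, so it extends to meromorphic functions. For non-zero $F\in\BB$, the function $s\mapsto v_s(F)$ is continuous and piecewise linear. Its right and left derivatives count the zeros of valuation $>s$ and $\ge s$ respectively. We have
\begin{equation}\label{eq:vphi}
 v_s(\vp F)=v_{\min(ps,\,s+1)}(F),\qquad v_s(t)=p^{n+1}s-n-1\quad(r_{n+1}\le s\le r_n).
\end{equation}
A series $F$ has \emph{order $h$} if $v_s(F)-hv_s(t)$ is bounded below as $s\to0$. For non-zero $F\in\Lambda[1/p]$,
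\begin{equation}\label{eq:bounded}
 \mu(F)\le v_s(F)\le\mu(F)+\lambda(F)s,
\end{equation}
with equality on the right if $e\lambda(F)s\le1$. We put $\mu(0)=\infty$ and $\lambda(0)=0$.

\section{Setup}

The representation $V=V_f^*$ is crystalline at $p$, with Hodge--Tate weights $0$ and $h$. By assumption its restriction to $G_{\Qp}$ is a non-split extension
\[ 0\to V^+\to V\to V^-\to0,\]
where $V^+$ and $V^-$ are the crystalline characters with Frobenius eigenvalues $\beta^{-1}$ and $\alpha^{-1}$. Since $\alpha$ and $\beta$ have the same complex absolute value, we have $\xi\ne1$. The non-vanishing theorems of Jacquet--Shalika and Rohrlich (see \cite[Theorem 13.5]{Ka}) show that $\La^\eta\ne0$ for every $\eta$.

We shall use the classical fact that, whenever $n\ge1$ and $B_n\ne0$,
\begin{equation}\label{eq:staudt}
 \ord(B_n/n)=-1-\ord(n)\ \text{ if }(p-1)\mid n,\qquad \ord(B_n/n)\ge0\ \text{ otherwise.}
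\end{equation}
Put $b=B_h/h$ and $b'=b-(1-\xi)\theta$. By \eqref{eq:staudt} we always have $b'\in\Zp$.

\section{A sequence of rational functions}

Let $x=\partial^{h-1}(1/\pi)$. The identity $\partial\pi^{-j}=-j(\pi^{-j}+\pi^{-j-1})$ gives
\begin{equation}\label{eq:stirling}
 x=(-1)^{h-1}\sum_{j=1}^h(j-1)!\,S(h,j)\,\pi^{-j},
\end{equation}
where the $S(h,j)$ are the Stirling numbers of the second kind. In particular $v_\sigma(x)$ is a strictly decreasing function of $\sigma$, and
\begin{equation}\label{eq:xbounds}
 v_\sigma(x)\le-\sigma,\qquad v_\sigma(x)\le\ord(\kappa)-h\sigma.
\end{equation}
Define a meromorphic function $y$ by $x=\kappa t^{-h}+b+y$. Differentiating the expansion of $1/(e^t-1)$ shows that, on the disc $\ord(\pi)>r_0$,
\begin{equation}\label{eq:y}
 y=\sum_{m\ge1}\frac{B_{m+h}}{m+h}\cdot\frac{t^m}{m!}.
\end{equation}

\begin{proposition}\label{prop:x}
For $r_1<\sigma<r_0$ we have $v_\sigma(x)=\nu^-(\sigma)$.
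\end{proposition}

\begin{proof}
Put $H=h-1$ and $i^*=\lfloor H/(p-1)\rfloor$. We use the Artin--Hasse coordinate $z$, defined by $t=\sum_{l\ge0}z^{p^l}/p^l$. Since $\pi\in z+z^2\Zp[[z]]$, we may compute $v_\sigma$ in this coordinate, and $x\in z^{-h}\Zp[[z]]$. As $v_\sigma(x)<0$, it is equal to the valuation of the polar part of $x$. This is also the polar part of $\kappa t^{-h}$.

Write $t=z(1+z^{p-1}R/p)$, where $R=1+\sum_{l\ge2}z^{p^l-p}/p^{l-1}$. We have $v_\sigma(R-1)>0$, because $(p^l-p)r_1\ge l-1$. As formal Laurent series,
\[ \kappa t^{-h}=\sum_{i\ge0}\pm M_iR^i,\qquad M_i=\frac{(H+i)!}{i!\,p^i}\,z^{(p-1)i-h}.\]
Only the terms with $i\le i^*$ contribute to the polar part. The $M_i$ are distinct monomials and $v_\sigma(M_i(R^i-1))>v_\sigma(M_i)$, so $v_\sigma(x)=\min_{0\le i\le i^*}v_\sigma(M_i)$. By Kummer's theorem on binomial coefficients,
\[ v_\sigma(M_i)=\ord(H!)-h\sigma+\car(i)-i\big(1-(p-1)\sigma\big),\]
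where $\car(i)$ is the number of carries in the base $p$ addition of $H$ and $i$. Since $\sigma<r_0$, we may discard $i$ if there is an $i'$ with $i<i'\le i^*$ and $\car(i')\le\car(i)$.

Let $d_0,d_1,\dots$ be the digits of $H$, and let $c_l\in[0,p-2]$ be the residue of $d_l+d_{l+1}+\cdots$ modulo $p-1$. Call the position $l$ \emph{marked} if $c_{l+1}+d_l=c_l+p-1$; otherwise $c_{l+1}+d_l=c_l$. By long division, the $l$-th digit of $i^*$ is $c_{l+1}+1$ if $l$ is marked, and $c_{l+1}$ if not. Its sum with $d_l$ is therefore $\ge p$ in the first case and $\le p-2$ in the second. So if $i$ has the same $l$-th digit as $i^*$, there is a carry out of position $l$ exactly when $l$ is marked.

For marked $l$, let $i^{(l)}$ have the digits of $i^*$ in the positions $>l$, and the digit $p-1-d_{l'}$ in each position $l'\le l$. Then $i^{(l)}<i^*$, and $\car(i^{(l)})$ is the number of marked positions $>l$.

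We claim that only $i^*$ and the $i^{(l)}$ need be considered. Let $i<i^*$, and let $l$ be the highest position where their digits differ. If $l$ is marked and there is no carry out of any position $\le l$, then $i\le i^{(l)}$ and $\car(i)=\car(i^{(l)})$. Otherwise $\car(i)$ is at least the number of marked positions $\ge l$. We may then take $i'=i^{(l')}$, where $l'$ is the largest marked position below $l$, or $i'=i^*$ if there is none.

It remains to compute $j=h-(p-1)i$ for these indices. For $i^*$ we get $j=c_0+1$, the least positive residue of $h$ modulo $p-1$. For $i^{(l)}$, put $H'=\sum_{l'\le l}d_{l'}p^{l'}$. Then
\begin{align*}
 j&=1+c_{l+1}p^{l+1}+H'-(p-1)(p^{l+1}-1-H')\\
  &=p\Big(1+c_lp^l+\sum_{l'<l}d_{l'}p^{l'}\Big).
\end{align*}
As $c_l<d_l$, this is $p(1+H_d)$ with
\[ d=c_l+d_0+\dots+d_{l-1}=w-(p-1)\big(\car(i^{(l)})+1\big).\]
There are $\lfloor w/(p-1)\rfloor$ marked positions, so $j$ runs through $J$. In every case $s_p(j-1)=w-(p-1)\car(i)$. Hence the coefficient of $M_i$ has valuation
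\[ \ord(H!)+\car(i)-i=\frac{j-1-w}{p-1}+\car(i)=\ord((j-1)!).\qedhere\]
\end{proof}

\begin{proposition}\label{prop:y}
For $r_1<\sigma<r_0$ we have $\min(0,v_{p\sigma}(y))=\min(0,\nu^+(\sigma))$.
\end{proposition}

\begin{proof}
On the disc $\ord(\pi)>r_0$ the function $t$ is an isometric coordinate, so we may compute $v_{p\sigma}(y)$ from \eqref{eq:y}. The valuation of $t^m/m!$ is
\[ \phi(m)=pm\sigma-\ord(m!)=m(p\sigma-r_0)+s_p(m)r_0>0.\]
By \eqref{eq:staudt}, $\min(0,v_{p\sigma}(y))$ is the minimum of $0$ and the numbers $\phi(m)-\ord(m+h)-1$, where $m\ge1$ and $(p-1)\mid(m+h)$. (If $p=2$ and $m+h$ is odd, the Bernoulli number vanishes. The number just written is then positive, so it does no harm.)

For $m=m_l$ this number is at most $\phi(m_l)-l-1$. Conversely, given $m$, put $l=\ord(m+h)$. It suffices to show that $\phi(m)\ge\phi(m_l)$. Clearly $m\ge m_l$. Write $m=m^0+p^lm'$ and $m_l=m^0+p^lm''$ with $0\le m^0<p^l$. Then $0\le m''\le p-1$, $m'\ge m''$ and $s_p(m')\equiv m''\pmod{p-1}$, so $s_p(m')\ge m''$. Thus $s_p(m)\ge s_p(m_l)$, as required.
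\end{proof}

\begin{lemma}\label{lem:nu}
The function $\nu$ is concave and piecewise linear, with finitely many slopes, all of which are non-zero integers. It satisfies $\nu(\sigma)\le-\sigma$, and
\[ \min\nu=\nu(r_1)=\nu(r_0)=-\frac{w+1}{p-1}.\]
If $k\le p-1$, then $\nu(\sigma)=\min\{-h\sigma,\ p(p-k)\sigma-1\}$.
\end{lemma}

\begin{proof}
At $r_0$, the line indexed by $j$ takes the value $-(s_p(j-1)+1)/(p-1)$. The maximum of $s_p(j-1)$ on $J$ is $w$, so $\nu^-(r_0)=-(w+1)/(p-1)$.

At $r_1$, the line indexed by $l$ takes the value $s_p(m_l)/(p-1)-l-1$. Since $m_l+h$ is a positive multiple of $(p-1)p^l$, we have
\[ s_p(m_l)+w\ge s_p(m_l+h-1)\ge(p-1)l+p-2,\]
with equality throughout if $p^l>h$. So $\nu^+(r_1)=-(w+1)/(p-1)$. As $m_l$ is non-decreasing in $l$, all lines after the first one which attains this value are redundant.

The general assertions follow, since $\nu^-$ is decreasing, $\nu^+$ is increasing, and $J$ contains an integer in $[1,p-1]$. If $k\le p-1$, then $J=\{h\}$ and $m_0=p-k$, and the line with $l=0$ already attains $\nu^+(r_1)$.
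\end{proof}

\section{Calculating the Newton polygon of \texorpdfstring{$a$}{a}}

The function $t^hy$ lies in $\BB$ and vanishes to order at least $h+1$ at $0$. On any closed disc $\vp^i(\pi)=O(p^i)$, and so $t^h\vp^i(y)=p^{-ih}\vp^i(t^hy)=O(p^i)$. We can therefore define
\begin{equation}\label{eq:g}
 g=\frac{\kappa}{1-\rho}\,t^{-h}+\theta+\sum_{i\ge0}\xi^i\vp^i(y),\qquad a=t^hg\in\BB.
\end{equation}
By \eqref{eq:y}, this $a$ has the expansion \eqref{eq:a}. By construction
\begin{equation}\label{eq:functional}
 (1-\xi\vp)g=x-b'.
\end{equation}

\begin{lemma}\label{lem:roots}
If $\zeta$ is a primitive $p^n$-th root of unity, then $a-\rho^na(0)$ vanishes to order at least $h$ at $\zeta-1$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:functional} gives $a=t^h\sum_{i<n}\xi^i\vp^i(x-b')+\rho^n\vp^n(a)$. For $i<n$ the function $\vp^i(x)$ is regular at $\zeta-1$, and $a\equiv a(0)\bmod\pi^h$.
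\end{proof}

Let $P$ be the least positive integer such that $(\xi^P-1)\theta\in\calO$. For $n\ge0$ put $\theta_n=\xi^{\bar n+1}\theta$, where $\bar n\in[0,P-1]$ is the residue of $n$ modulo $P$.

\begin{proposition}\label{prop:annulus}
For $n\ge0$ and $r_{n+1}\le s\le r_n$ we have
\begin{align*}
 v_s(a-\theta_nt^h)&=hv_s(t)+\nu(p^ns),\\
 v_s(a)&=hv_s(t)+\min\{\nu(p^ns),\ \ord\theta\}.
\end{align*}
In particular $a$ has order $h$.
\end{proposition}

\begin{proof}
By continuity we may suppose that $\sigma=p^ns$ lies in $(r_1,r_0)$, and we may exclude finitely many values of $\sigma$. From \eqref{eq:g} and \eqref{eq:functional},
\[
 g-\theta_n=\sum_{i=0}^n\xi^i\vp^i(x)+\sum_{i>n}\xi^i\vp^i(y)+\frac{\kappa\rho^{n+1}}{1-\rho}\,t^{-h}+c,
\]
where $c=\xi^{n+1}\theta-\theta_n-b'(1+\xi+\dots+\xi^n)\in\calO$. We estimate the four parts using \eqref{eq:vphi}.

For $i\le n$ we have $v_s(\vp^ix)=v_{p^is}(x)$, which decreases strictly with $i$. So the first sum has valuation $v_\sigma(x)$.

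For $i>n$ we have $v_s(\vp^iy)=v_{p\sigma+i-n-1}(y)$. This increases strictly with $i$, since \eqref{eq:y} has no constant term. So the second sum has valuation $v_{p\sigma}(y)$.

The third part has valuation $\ord(\kappa)-h(p\sigma-1)>\ord(\kappa)-h\sigma$, and the fourth has valuation $\ge0$. By \eqref{eq:xbounds}, both exceed $v_\sigma(x)$.

Now $v_\sigma(x)$ is strictly decreasing in $\sigma$, while $v_{p\sigma}(y)$ is strictly increasing. They therefore agree for at most one $\sigma$. Elsewhere $v_s(g-\theta_n)=\min\{v_\sigma(x),v_{p\sigma}(y)\}$, and this is $\nu(\sigma)$ by Propositions \ref{prop:x} and \ref{prop:y}, because $v_\sigma(x)<0$. This proves the first formula. The second follows from it, since $\nu$ takes the value $\ord\theta_n=\ord\theta$ at most twice.
\end{proof}

\section{Mellin transforms}

For odd $p$ the next lemma is proved in \cite[\S7]{LZ}. We give the argument in a form which also covers $p=2$.

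\begin{lemma}\label{lem:isometry}
For $F\in\BB$ and $0<s<1$ we have $v_s(\mm(F))=v_s(F)$.
\end{lemma}

\begin{proof}
The measure $\pi^i$ kills polynomials of degree $<i$. Hence
\[ \mm(\pi^i)=U_i\prod_{j=0}^{i-1}(1+X-u^j),\qquad U_i\in\Zp[[X]].\]
So $\mm$ induces a triangular map $\FF_p[[\pi]]/\pi^{i+1}\to\FF_p[[X]]/X^{i+1}$. This map is surjective, hence bijective, and so $U_i(0)$ is a unit. Since $u\equiv1\bmod p$, we also have $v_s(\mm(\pi^i)-U_i(0)X^i)\ge is+\min(s,1-s)$. The lemma follows on summing over the terms of $F$.
\end{proof}

We call a character of $\Gamma_1$ \emph{wild special} if it has the form $\chi^j\omega$, with $0\le j<h$ and $\omega\ne1$ of finite order.

\begin{lemma}\label{lem:values}
Let $F\in\BB$, $c\in E$ and $n\ge1$. Suppose that $F-c$ vanishes to order at least $h$ at $\zeta-1$ for every primitive $p^n$-th root of unity $\zeta$. Then $\mm(F)(\chi^j\omega)=c$ whenever $0\le j<h$ and $\omega$ has order $p^n$.
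\end{lemma}

\begin{proof}
The function $z\mapsto\omega(1+qz)$ has period $p^n$, and has mean zero on each coset of $p^{n-1}\Zp$. So $(1+qz)^j\omega(1+qz)$ is a linear combination of functions $z^i\zeta^z$, with $i<h$ and $\zeta$ primitive of order $p^n$. The integral of $z^i\zeta^z$ against $F-c$ is $(\partial^i(F-c))(\zeta-1)=0$. Finally, $\mm(c)=c$.
\end{proof}

Put $\fl=\mm((t/\pi)^h)$.

\begin{lemma}\label{lem:divide}
We have $\mm(t^h)=W\fl$, where $W$ is a unit of $\Lambda$ times $\prod_{j=0}^{h-1}(1+X-u^j)$. If $F\in\calH$ vanishes at all wild special characters, then $F/\fl\in\calH$. If in addition $F$ has order $h$, then $F/\fl\in\Lambda[1/p]$.
\end{lemma}

\begin{proof}
The distribution $t^h$ takes the $h$-th derivative at $0$. So
\[ \mm(t^h)=q^h\prod_{j=0}^{h-1}\Big(\frac{\log(1+X)}{\log u}-j\Big).\]
Thus $\fl'=\mm(t^h)/\prod_{j<h}(1+X-u^j)$ has simple zeros at the wild special characters and no other zeros. By Lemma \ref{lem:values}, $\fl/\fl'\in\calH$. By Lemma \ref{lem:isometry}, $v_s(\fl/\fl')=0$ for all $0<s<1$, so $\fl/\fl'\in\Lambda^\times$. This proves the first two assertions. The third holds because $v_s(F/\fl)=v_s(F)-hv_s(t)+hs$ is bounded below as $s\to0$.
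\end{proof}

\section{Consequences for the \texorpdfstring{$L$}{L}-functions}\label{sec:L}

Put $C=a(0)\rho^{-\ord(q)}$, where $a(0)=\kappa/(1-\rho)\ne0$. The following argument is the one indicated for $k\le p-1$ in a remark in \cite[\S6]{LZ}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\omega$ be a character of $\Gamma_1$ of order $p^n>1$, and let $0\le j<h$. Lemmas \ref{lem:roots} and \ref{lem:values} give $\mm(a)(\chi^j\omega)=\rho^na(0)$. The character $\eta\omega$ has conductor $p^nq$. So \eqref{eq:interp} shows that $C\Lb^\eta-\La^\eta\mm(a)$ vanishes at all wild special characters. It has order $h$, by Proposition \ref{prop:annulus} and Lemma \ref{lem:isometry}. Now apply Lemma \ref{lem:divide} for each $\eta$.
\end{proof}

\begin{definition}\label{def:L1n}
We put $L_{1,n}=L_{p,1}^\eta+\theta_nW\La^\eta\in\Lambda[1/p]$. This depends only on $n$ modulo $P$, and equals $L_{p,1}^\eta$ if $\theta=0$.
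\end{definition}

\begin{proof}[Proof of Theorem \ref{thmB}]
The hypothesis forces $n\ge1$, so $s<1$. Theorem \ref{thmA} can be rewritten as
\[ C\Lb^\eta=\La^\eta\,\mm(a-\theta_nt^h)+L_{1,n}\,\fl.\]
Since $s\le p^{-n}$, equality holds on the right of \eqref{eq:bounded} for $\La^\eta$ and $L_{1,n}$. By Proposition \ref{prop:annulus} and Lemma \ref{lem:isometry}, the two summands have valuations
\[ hv_s(t)+\mu_2+\lambda_2s+\nu(p^ns)\qquad\text{and}\qquad hv_s(t)+\mu_{1,n}+(\lambda_{1,n}-h)s.\]
If $L_{1,n}=0$ we are done. Otherwise the difference of these two functions is piecewise linear, with slopes $p^n\nu'+\lambda_2+h-\lambda_{1,n}$. These slopes are non-zero, because $\nu'$ is a non-zero integer and $p^n>|\lambda_2+h-\lambda_{1,n}|$. So the two valuations differ for all but finitely many $s$. The formula follows from the ultrametric inequality and continuity.
\end{proof}

\begin{corollary}\label{cor:regimes}
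Suppose that $(p-1)\nmid h$, and let $n\gg0$.
\begin{enumerate}
 \item[(a)] If $\delta<-\max\nu$, then $v_s(C\Lb^\eta)=\mu_2+\lambda_2s+hv_s(t)+\nu(p^ns)$ on $[r_{n+1},r_n]$. If the slope of $\nu$ drops by $M$ at $\sigma\in(r_1,r_0)$, there are $Mp^n$ zeros of valuation $\sigma/p^n$. If the initial slope of $\nu$ is $pm$, there are $(h+m)p^n+\lambda_2$ zeros of valuation $>r_n$.
 \item[(b)] If $\delta>(w+1)/(p-1)$, there are $hp^n(p-1)$ zeros of valuation $r_n$, none of valuation in $(r_{n+1},r_n)$, and $h(p^n-1)+\lambda_1$ of valuation $>r_n$.
\end{enumerate}
If $\delta$ lies strictly between these two bounds, each term of the minimum in Theorem \ref{thmB} is strictly the smaller on part of $[r_{n+1},r_n]$.
\end{corollary}

\begin{proof}
The first term of the minimum minus the second is $\delta+\nu(p^ns)+O(p^{-n})$. Apply Lemma \ref{lem:nu}, and differentiate the formula of Theorem \ref{thmB}.
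\end{proof}

For $k\le p-1$ the two bounds are $\frac{h}{(p-1)(p+1-k)}$ and $\frac h{p-1}$, and (a) gives the numbers quoted in the introduction. For $k=2$ we recover \cite[Theorem B]{LZ}.\footnote{In part (b) of that theorem, as printed in the arXiv version, the valuation of the zeros should read $r_n$.}

Now let $k\le p-1$, let $\delta$ lie strictly between the two bounds, and put $\lambda'=\lambda_2+h-\lambda_1$. For $n\gg0$ the numbers of zeros of valuation $r_n$ and $>r_n$ are as in (a), but the zeros with valuation in $(r_{n+1},r_n)$ lie on two circles. There are $M_1=hp^n-\lambda'$ of valuation $\delta/M_1$, and $M_2=(p-k)p^{n+1}+\lambda'$ of valuation $(1-\delta)/M_2$.

For an example with $k>p$, take $p=3$ and $k=8$. Then $J=\{1,3\}$ and $(m_0,m_1,m_2)=(1,5,11)$, which gives $\nu(\sigma)=\min\{-3\sigma,\,33\sigma-7\}$. In case (a) there are $36\cdot3^n$ zeros of valuation $7/(36\cdot3^n)$, and none of valuation $r_n$.

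When $\delta\le0$ no further knowledge of $L_{p,1}$ is needed, even for the range of validity.

\begin{corollary}\label{cor:effective}
Let $p$ and $k$ be arbitrary. If $\delta\le0$ and $p^n>\lambda_2+h$, then for $r_{n+1}\le s\le r_n$,
\[ v_s(C\Lb^\eta)=v_s(\La^\eta)+hv_s(t)+\min\{\nu(p^ns),\ \ord\theta\}.\]
\end{corollary}

\begin{proof}
The right-hand side is $v_s(\La^\eta\mm(a))$. By \eqref{eq:bounded} and Lemma \ref{lem:nu}, it is at most
\[ \mu_2+hv_s(t)+(\lambda_2-p^n)s<\mu_1+hv_s(t)-hs\le v_s(L_{p,1}^\eta\fl).\qedhere\]
\end{proof}

\begin{remark}
To see the effect of the period $P$, take $p=k=2$ and $E=\QQ_2$. Then $P=2$, $\nu(\sigma)=\min\{-\sigma,2\sigma-2\}$, and $L_{1,1}-L_{1,0}=\frac12\xi W\La^\eta$. If $\mu_{1,0}\ge\mu_2$, it follows that $\mu_{1,1}=\mu_2-1$ and $\lambda_{1,1}=\lambda_2+1$. For large $n$, the number of zeros with valuation in $(r_{n+1},r_n)$ is then $3\cdot2^n$ if $n$ is even, and $0$ if $n$ is odd.
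\end{remark}

\section{Calculations in Wach modules}

From now on we assume (H). We write $\DD(-)$ for the $(\vp,\Gamma)$-module functor, and use two results of Berger.

First \cite[\S III.4]{Be2}, let $M$ be a finite free $\calO[[\pi]]$-module with a continuous semilinear action of $\Gamma$ which is trivial modulo $\pi$. Suppose that $\pi^hM$ has a Frobenius commuting with $\Gamma$, whose linearisation has cokernel killed by $(\vp(\pi)/\pi)^h$. Then $M$ is the Wach module $\NN(T)\subset\DD(T)$ of a lattice $T$ in a crystalline representation with weights in $[0,h]$. The crystalline Dieudonn\'e module of this representation is $(\BB[1/t]\otimes M)^\Gamma$.

Second \cite[Theorem A.3]{Be1}, if this representation has no trivial quotient, then $H^1_{\mathrm{Iw}}(\Qp,T)=\DD(T)^{\psi=1}=\NN(T)^{\psi=1}$.

Let $e_\alpha,e_\beta$ be a basis of a two-dimensional $E$-vector space, fixed by $\Gamma$, with $\vp e_\alpha=\alpha^{-1}e_\alpha$ and $\vp e_\beta=\beta^{-1}e_\beta$. In $\BB e_\alpha\oplus\BB e_\beta$ put
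\[ n_1=(t/\pi)^he_\beta,\qquad n_2=e_\alpha+ae_\beta.\]
For $k\le p-1$ this is, up to scalars, the basis found in \cite[\S5]{LZ}.

\begin{proposition}\label{prop:wach}
Let $T$ be a $G_{\Qp}$-stable lattice in $V$, with $c(T)=\ord(\varpi^i)$. Then $\NN(T)$ is isomorphic to the $\calO[[\pi]]$-span of $n_1'=\varpi^{-i}n_1$ and $n_2$. The reduction of $n_1'$ spans $\DD(\bar T^+)$. If $i>0$, the reduction of $n_2$ spans $\DD(\calF')$.
\end{proposition}

\begin{proof}
On $\pi^hn_1=t^he_\beta$, the operators $\vp$ and $\gamma$ act by $\alpha^{-1}\xi$ and $\chi(\gamma)^h$. By \eqref{eq:functional},
\begin{equation}\label{eq:matrices}
 \vp(n_2)=\alpha^{-1}\big(n_2-(x-b')\pi^hn_1\big),\qquad\gamma(n_2)=n_2+y_\gamma\pi^hn_1,
\end{equation}
where $y_\gamma=(\chi(\gamma)^h\gamma-1)g$.

We check that $y_\gamma$ is integral. The series
\[ (\chi(\gamma)^h\gamma-1)x=\partial^{h-1}\Big(\frac{\chi(\gamma)}{\gamma(\pi)}-\frac1\pi\Big)\]
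lies in $\Zp[[\pi]]$. Its constant term is $(\chi(\gamma)^h-1)b$, and the rest of it is $(\chi(\gamma)^h\gamma-1)y\in\pi\Zp[[\pi]]$. If $\theta\ne0$, then $1-\xi$ is a unit by (H), so $(\chi(\gamma)^h-1)\theta\in\calO$. The operator $\sum_j\xi^j\vp^j$ converges on $\pi\calO[[\pi]]$. Hence \eqref{eq:g} gives $y_\gamma\in\calO[[\pi]]$.

So the span of $n_1$ and $n_2$ satisfies Berger's conditions. It is $\NN(T_0)$ for a lattice $T_0$ in an extension of $V^-$ by $V^+$.

If $T_0/\varpi T_0$ were split, then $x-b'$ would reduce to $(1-\xi\vp)F$ for some $F\in\FF((\pi))$. The order of its pole would then be divisible by $p$. Let $j\in[1,p-1]$ be congruent to $h$ modulo $p-1$, and recall that $\partial^p=\partial$ in characteristic $p$. If $j>1$ or $h=1$, then $x\equiv\partial^{j-1}(1/\pi)$ has a pole of order $j$, a contradiction. Otherwise $x\equiv\partial^{p-1}(1/\pi)\equiv\pi^{-1}-\pi^{-p}$ by \eqref{eq:stirling}. This forces $F\in\pi^{-1}+\FF[[\pi]]$ and $\xi\equiv1$, contrary to (H).

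Thus $T_0/\varpi T_0$ is non-split. Since $\xi\ne1$, local duality and the Euler characteristic formula show that $\operatorname{Ext}^1(V^-,V^+)$ is one-dimensional. So $T_0[1/p]\cong V$.

By (H), some element of $G_{\Qp}$ has eigenvalues on $V$ which are distinct modulo $\varpi$. Every stable lattice is the sum of its intersections with the two eigenlines, and any splitting modulo $\varpi^j$ is along these lines. In an eigenbasis of $T_0$, the off-diagonal entries of the representation generate the unit ideal. So the stable lattices are, up to scaling, the $T_i=T_0+\varpi^{-i}(T_0\cap V^+)$ with $i\ge0$, and $T_i/\varpi^jT_i$ splits if and only if $j\le i$. This gives the first assertion, and the others follow from \eqref{eq:matrices}.
\end{proof}

\begin{proposition}\label{prop:basis}
The module $(\vp^*\NN(T))^{\psi=0}$ is free over $\calO[[\Gamma]]$ on $(1+\pi)\vp(n_1')$ and $(1+\pi)\vp(n_2)$. Its reduction modulo $\varpi$ injects into $\DD(\bar T)$.
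\end{proposition}

\begin{proof}
The module is the direct sum of the $\Delta$-translates of the $\Lambda$-module $M=(1+\pi)\vp(\NN(T))$. We have
\begin{equation}\label{eq:change}
 \begin{aligned}
 (1+\pi)\vp(n_1)&=\beta^{-1}\fl\cdot(1+\pi)e_\beta,\\
 (1+\pi)\vp(n_2)&=\alpha^{-1}(1+\pi)e_\alpha+\beta^{-1}\mm(a)\cdot(1+\pi)e_\beta,
 \end{aligned}
\end{equation}
so the two elements are independent.

Take an element $(1+\pi)\vp(F_1n_1'+F_2n_2)$ of $M$. Subtracting $\mm(F_2)\cdot(1+\pi)\vp(n_2)$ leaves $(1+\pi)\vp(Fn_1')$ for some $F\in\calO[[\pi]]$. This is $G\cdot(1+\pi)\vp(n_1')$, where $G=\mm(F(t/\pi)^h)/\fl$. By Lemmas \ref{lem:isometry}--\ref{lem:divide}, $G\in\calH$ and $v_s(G)=v_s(F)\ge0$ for $0<s<1$. Hence $G\in\Lambda$.

The last assertion holds because $\vp(n_1'),\vp(n_2)$ is a basis of $\DD(T)$.
\end{proof}

Since $\NN(T)\subset\vp^*\NN(T)$, we can define Coleman maps on $H^1_{\mathrm{Iw}}(\Qp,T)$, as in \cite{LLZ}, by
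\begin{equation}\label{eq:col}
 (1-\vp)\bz=\Col_1(\bz)\cdot(1+\pi)\vp(n_1')+\Col_2(\bz)\cdot(1+\pi)\vp(n_2).
\end{equation}
On $\eta$-components they take values in $\Lambda$.

\section{Selmer groups and \texorpdfstring{$\mu$}{mu}-invariants}\label{sec:selmer}

For a representation $U$ of $G_\QQ$ unramified outside $Np$, put
\[ \bH^j(U)=\varprojlim_nH^j(\ZZ[\mu_{p^n},1/Np],U)^\eta,\]
and write $\bH^j_\ell(U)$ for the corresponding semi-local group at a prime $\ell$. We have $\bH^j(U)=0$ unless $j=1,2$. Put $\Omega=\Lambda/\varpi$.

Let $T\subset V$ be a $G_\QQ$-stable lattice. By \cite[Theorem 12.4]{Ka}, $\bH^1(T)$ has rank one over $\Lambda$. Up to non-zero constants, $\La$ and Kato's $\Lb$ are the coordinates of $(1-\vp)\bz_{\mathrm{Kato}}$ in the basis $(1+\pi)e_\alpha,(1+\pi)e_\beta$, where $\bz_{\mathrm{Kato}}$ is Kato's global zeta element. (See \cite[Theorem 16.6]{Ka} and \cite[\S6]{LZ}.)

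\begin{proposition}\label{prop:ratio}
For every non-torsion $\bz\in\bH^1(T)$ we have $\Col_2(\bz)\ne0$ and
\[ L_{p,1}^\eta/\La^\eta=\varpi^{-i}\Col_1(\bz)/\Col_2(\bz).\]
In particular $\delta=c(T)+\mu(\Col_2(\bz))-\mu(\Col_1(\bz))$.
\end{proposition}

\begin{proof}
As the rank is one, we may invert $p$ and take $\bz=\bz_{\mathrm{Kato}}^\eta$. By \eqref{eq:change} there are non-zero constants $C_1,C_2$ such that
\[ \Col_2(\bz)=C_1\La^\eta,\qquad\varpi^{-i}\Col_1(\bz)\fl+\Col_2(\bz)\mm(a)=C_2\Lb^\eta.\]
Evaluating at a wild special character where $\La^\eta\ne0$ gives $C_2=CC_1$. Now compare with Theorem \ref{thmA}.
\end{proof}

For a $G_{\Qp}$-stable line $\calF\subset\bar T$, let $\fX(\calF)$ be the $\eta$-component of the Pontryagin dual of
\[ \ker\Big(H^1\big(\ZZ[\mu_{p^\infty},1/Np],\bar T^*(1)\big)\to H^1\big(\Qp(\mu_{p^\infty}),\calF^*(1)\big)\Big).\]
With finite coefficients, the groups $\bH^1_\ell$ for $\ell\ne p$ and the groups $\bH^2_\ell$ for all $\ell$ are finite. So Poitou--Tate duality gives a sequence, exact up to finite groups,
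\begin{equation}\label{eq:PT}
 \bH^1(\bar T)\to\bH^1_p(\bar T/\calF)\to\fX(\calF)\to\bH^2(\bar T)\to0.
\end{equation}
The second term has rank one over $\Omega$.

\begin{lemma}\label{lem:PT}
If $\fX(\calF)$ is finite, there is a non-torsion $\bz\in\bH^1(T)$ whose reduction $\bar\bz$ satisfies $(1-\vp)\bar\bz\notin\DD(\calF)$.
\end{lemma}

\begin{proof}
By \eqref{eq:PT}, $\bH^2(\bar T)=\bH^2(T)/\varpi$ is finite. Hence so is $\bH^2(T)[\varpi]$, which is the cokernel of $\bH^1(T)\to\bH^1(\bar T)$. By \eqref{eq:PT} again, $\bH^1(T)\to\bH^1_p(\bar T/\calF)$ has finite cokernel. Choose $\bz$ whose image is not $\Omega$-torsion. Since $\bH^1(T)$ has no $\varpi$-torsion, $\bz$ is not $\Lambda$-torsion. The kernel of $1-\vp$ on $\DD(\bar T/\calF)$ is finite, so $\bz$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Apply Lemma \ref{lem:PT} to $\bar T^+$. By \eqref{eq:col} and Proposition \ref{prop:wach}, we obtain a class $\bz$ with $\mu(\Col_2(\bz))=0$. Then $\delta=c(T)-\mu(\Col_1(\bz))\le c(T)$.

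Now let $c(T)>0$. If $\delta=c(T)$, then $\mu(\Col_1(\bz))=0$. By Proposition \ref{prop:basis}, the image of $\bz$ in $\bH^1_p(\bar T/\calF')$ is then non-torsion. As $\bH^2(\bar T)$ is finite, \eqref{eq:PT} shows that $\fX(\calF')$ is finite.

Conversely, if $\fX(\calF')$ is finite, Lemma \ref{lem:PT} gives a class $\bz'$ with $\mu(\Col_1(\bz'))=0$. Then $\delta=c(T)+\mu(\Col_2(\bz'))\ge c(T)$.
\end{proof}

In particular, under (H), if $\bar T$ is non-split at $p$ and its algebraic $\mu$-invariant vanishes, then Corollary \ref{cor:effective} applies. The Newton polygon near the boundary is then determined by $p$, $k$ and $\lambda_2$, up to a vertical shift.

\section{Eisenstein primes}

We now place ourselves in the situation of Theorem \ref{thmD}. Then (H) holds, and $V=V_pA$ is non-split at $p$ by \cite[Chapter IV, A.2.4]{Se}. Regard $\tau$ as a Dirichlet character with values in $\Zp^\times$, and put
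\[ U^+=\Zp(1)\otimes\tau^{-1},\qquad U^-=\Zp\otimes\tau.\]
After an isogeny, we may suppose that $T=T_pA$ fits into an exact sequence of $G_\QQ$-modules
\begin{equation}\label{eq:devissage}
 0\to\bar U^+\to\bar T\to\bar U^-\to0.
\end{equation}
At $p$, the line $\bar U^+$ is $\bar T^+$.

Let $U$ be one of $T,U^+,U^-$, and let $\bz\in\bH^1(U)$ be either zero or non-torsion. We call $(U,\bz)$ \emph{admissible} if $\bH^2(U)$ and $\bH^1(U)/\Lambda\bz$ are finitely generated over $\Zp$. In that case we put
\[ \ind(U,\bz)=\rk_{\Zp}\bH^2(U)-\rk_{\Zp}\big(\bH^1(U)/\Lambda\bz\big).\]

\begin{lemma}\label{lem:index}
If $(U,\bz)$ is admissible, then $\bH^2(\bar U)$ and $\bH^1(\bar U)/\Omega\bar\bz$ are finite, and
\[ \ind(U,\bz)=\dim\bH^2(\bar U)-\dim\big(\bH^1(\bar U)/\Omega\bar\bz\big).\]
If $\bz\ne0$, then $\bar\bz$ is not $\Omega$-torsion.
\end{lemma}

\begin{proof}
We have $\bH^1(U)[p]=0$, $\bH^2(\bar U)=\bH^2(U)/p$, and an exact sequence
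\[ 0\to\bH^1(U)/p\to\bH^1(\bar U)\to\bH^2(U)[p]\to0.\]
Put $M=\bH^1(U)/\Lambda\bz$. If $\bz\ne0$, the finite group $M[p]$ is isomorphic to the annihilator of $\bar\bz$ in $\Omega$, so it is zero. In either case $M$ is free over $\Zp$. The formula follows, since $\rk\bH^2(U)=\dim\bH^2(U)/p-\dim\bH^2(U)[p]$.
\end{proof}

By Poitou--Tate duality, $\bH^2(U)\to\bigoplus_{\ell\mid N}\bH^2_\ell(U)$ is surjective. Let $\bH^2_0(U)$ be its kernel and $\Sigma(U)$ the $\Zp$-rank of its target. By local duality, the rank of $\bH^2_\ell(U)$ is $g_\ell$ times the number of Frobenius eigenvalues congruent to $1$ on the inertia invariants of $U^*(1)[1/p]$. Hence
\begin{equation}\label{eq:sigma}
 \Sigma(U^+)+\Sigma(U^-)-\Sigma(T)=\sum_{\ell\mid N}g_\ell\big([\tau(\ell)\equiv1]+[\tau(\ell)\equiv\ell]-[a_\ell(f)\equiv\ell]\big).
\end{equation}

Let $n^+$ be a generator of $\NN(U^+)$ such that $\pi n^+$ is a $\vp$-eigenvector. Define $\Col^+$ on $\bH^1_p(U^+)$ by $(1-\vp)\bz=\Col^+(\bz)\cdot(1+\pi)\vp(n^+)$. We use the following known results.
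\begin{enumerate}
 \item[(i)] Cyclotomic units give a non-torsion class $\bc\in\bH^1(U^+)$ such that $(U^+,\bc)$ is admissible and $\ind(U^+,\bc)=\Sigma(U^+)$.
 \item[(ii)] The pair $(U^-,0)$ is admissible, and $\ind(U^-,0)=\lambda(\tau)+\Sigma(U^-)$.
 \item[(iii)] The series $\Col^+(\bc)$ has $\mu$-invariant $0$ and $\lambda$-invariant $1+\lambda(\tau)$.
 \item[(iv)] If $\fX$ is the dual Selmer group of $A$ over $\QQ_\infty$, then after inverting $p$ there is an exact sequence
 \[ 0\to\bH^1(T)\xrightarrow{\Col_2}\Lambda\to\fX\to\bH^2_0(T)\to0.\]
\end{enumerate}
Statements (i) and (ii) are the even and odd forms of the main conjecture \cite{MW}, combined with the theorem of Ferrero and Washington \cite{FW}; see \cite{HK} for the cohomological formulation. The even form says that $\bH^1(U^+)/\Lambda\bc$ and $\bH^2_0(U^+)$ have the same characteristic ideal. The odd form says that the characteristic ideal of $\bH^2_0(U^-)$, divided by that of $\bH^1(U^-)$, is generated by a twist of the Iwasawa series of $L_p(s,\tau)$.

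Statement (iii) is Iwasawa's construction of $L_p(s,\tau)$ from cyclotomic units, together with \cite{FW}. That construction uses the element $(1+\pi)\vp(\pi n^+)=W\cdot(1+\pi)\vp(n^+)$ as a basis, and $\lambda(W)=1$ accounts for the extra $1$. For (iv), see \cite[\S17.13]{Ka}.

\begin{proof}[Proof of Theorem \ref{thmD}]
From \eqref{eq:devissage} we get an exact sequence
\[ 0\to\bH^1(\bar U^+)\to\bH^1(\bar T)\to\bH^1(\bar U^-)\to\bH^2(\bar U^+)\to\bH^2(\bar T)\to\bH^2(\bar U^-)\to0.\]
By (i), (ii) and Lemma \ref{lem:index}, $\bH^2(\bar T)$ is finite and $\Omega\bar\bc$ has finite index in $\bH^1(\bar T)$.

Choose $\bz\in\bH^1(T)$ which generates the localisation of $\bH^1(T)$ at the prime $p\Lambda$. Then $(T,\bz)$ is admissible. After multiplying $\bz$ by a power of $X$, we may suppose that $\bar\bz=G\bar\bc$ with $0\ne G\in\Omega$. Counting dimensions in the exact sequence gives
\begin{equation}\label{eq:count}
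 \ind(T,\bz)=\Sigma(U^+)+\Sigma(U^-)+\lambda(\tau)-\ord_X(G).
\end{equation}

The reductions of $\pi n_1'$ and $\pi n^+$ are both $\vp$-eigenvectors in the line $\DD(\bar U^+)$, so they agree up to a scalar in $\FF_p^\times$. Reducing \eqref{eq:col} modulo $p$ and using Proposition \ref{prop:basis}, we find that, up to this scalar,
\[ \Col_1(\bz)\equiv G\Col^+(\bc),\qquad\Col_2(\bz)\equiv0\pmod p.\]
By (iii), $\mu(\Col_1(\bz))=0$ and
\begin{equation}\label{eq:lambda1}
 \lambda(\Col_1(\bz))=\ord_X(G)+1+\lambda(\tau).
\end{equation}
Proposition \ref{prop:ratio} now gives $\delta\ge1>1/(p-1)$. So Corollary \ref{cor:regimes}(b) applies, and proves the assertions about the zeros.

Finally, (iv) gives
\begin{equation}\label{eq:lambda2}
 \lambda^{\mathrm{alg}}=\lambda(\Col_2(\bz))+\ind(T,\bz)-\Sigma(T).
\end{equation}
By Proposition \ref{prop:ratio}, $\lambda_1-\lambda_2=\lambda(\Col_1(\bz))-\lambda(\Col_2(\bz))$. Substituting \eqref{eq:count}, \eqref{eq:lambda1} and \eqref{eq:lambda2}, we obtain
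\[ \lambda_1-\lambda_2=1+2\lambda(\tau)+\Sigma(U^+)+\Sigma(U^-)-\Sigma(T)-\lambda^{\mathrm{alg}}.\]
By \eqref{eq:sigma}, this is the required formula.
\end{proof}

We finish with the examples of Pollack and Stevens. By \cite{Ha}, the next statement applies to their $L$-function as well as to Kato's.

\begin{corollary}
Let $p=5$ and $\eta=1$, and let $A$ be the twist of $X_0(11)$ by $\chi_D$, where $D$ is $1$ or a fundamental discriminant prime to $5$. For $n\gg0$, the number of zeros of $\Lb^\eta$ of valuation $>r_n$ is
\[
 \begin{cases}
  4\cdot5^n+\lambda_2&\text{if }D<0,\\
  5^n+2\lambda(\chi_D)+[\chi_D(11)=1]&\text{if }D>0.
 \end{cases}
\]
\end{corollary}

\begin{proof}
The constituents of $X_0(11)[5]$ are $\mu_5$ and $\ZZ/5$, so $\tau=\chi_D$. We note that $11^4\not\equiv1\pmod{25}$.

Let $D>0$. The primes dividing $D$ contribute nothing to \eqref{eq:sigma}. If $11\nmid D$, then $g_{11}=1$ and $a_{11}(f)=\chi_D(11)$, so $11$ contributes $[\chi_D(11)=1]$. We have $\lambda_2=\lambda^{\mathrm{alg}}$ by \cite{CGS} if $\chi_D(5)=-1$, and by \cite{KY} if $\chi_D(5)=1$. Now apply Theorem \ref{thmD}.

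Let $D<0$. By Ribet's lemma \cite[Proposition 2.1]{Ri}, the $5$-torsion of some curve isogenous to $X_0(11)$ is a non-split extension of $\ZZ/5$ by $\mu_5$. Its class lies in the subgroup of $\QQ^\times/\QQ^{\times5}$ generated by $5$ and $11$. This subgroup injects into $\QQ_5^\times/\QQ_5^{\times5}$, because $11^4\not\equiv1\pmod{25}$. Twisting by $\chi_D$, we obtain a lattice $T$ with $c(T)=0$. Since $\tau$ is odd, the algebraic $\mu$-invariant of $T$ vanishes \cite[Theorem 1.3]{GV}. So $\delta\le0$ by Theorem \ref{thmC}, and Corollary \ref{cor:regimes}(a) applies.
\end{proof}

For the twists of $X_0(11)$ at $p=3$, the first pattern was already deduced in \cite[\S7]{LZ} from the vanishing of the analytic $\mu$-invariant. A proof of that vanishing is given in the recent preprint of He and Yan \cite[Corollary 1.13]{HY}.

\begin{thebibliography}{CGS}

\bibitem[AV]{AV} Y.~Amice and J.~V\'elu, \emph{Distributions $p$-adiques associ\'ees aux s\'eries de Hecke}, Ast\'erisque \textbf{24--25} (1975).

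\bibitem[BD]{BD} J.~Bella\"iche and S.~Dasgupta, \emph{The $p$-adic $L$-functions of evil Eisenstein series}, Compos. Math. \textbf{151} (2015).

\bibitem[Be1]{Be1} L.~Berger, \emph{Bloch and Kato's exponential map: three explicit formulas}, Doc. Math., Extra Volume Kato (2003).

\bibitem[Be2]{Be2} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004).

\bibitem[CGS]{CGS} F.~Castella, G.~Grossi and C.~Skinner, \emph{Mazur's main conjecture at Eisenstein primes}, arXiv:2303.04373.

\bibitem[FW]{FW} B.~Ferrero and L.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. \textbf{109} (1979).

\bibitem[Ge]{Ge} E.-U.~Gekeler, \emph{On the zeroes of Goss polynomials}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem[Gr]{Gr} R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, Lecture Notes in Math. \textbf{1716}, Springer, 1999.

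\bibitem[GV]{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. \textbf{142} (2000).

\bibitem[Gro]{Gro} B.~Gross, \emph{A tameness criterion for Galois representations associated to modular forms (mod $p$)}, Duke Math. J. \textbf{61} (1990).

\bibitem[Ha]{Ha} D.~Hansen, \emph{Iwasawa theory of overconvergent modular forms, I: Critical $p$-adic $L$-functions}, preprint, arXiv:1508.03982.

\bibitem[HY]{HY} W.~He and X.~Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, preprint, arXiv:2612.21606.

\bibitem[HK]{HK} A.~Huber and G.~Kings, \emph{Bloch--Kato conjecture and Main Conjecture of Iwasawa theory for Dirichlet characters}, Duke Math. J. \textbf{119} (2003).

\bibitem[Ka]{Ka} K.~Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque \textbf{295} (2004).

\bibitem[KY]{KY} T.~Keller and M.~Yin, \emph{On the anticyclotomic Iwasawa theory of newforms at Eisenstein primes of semistable reduction}, preprint, 2024.

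\bibitem[LLZ]{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Wach modules and Iwasawa theory for modular forms}, Asian J. Math. \textbf{14} (2010).

\bibitem[LZ]{LZ} D.~Loeffler and S.~L.~Zerbes, \emph{Wach modules and critical slope $p$-adic $L$-functions}, J. Reine Angew. Math. \textbf{679} (2013); arXiv:1012.0175.

\bibitem[MW]{MW} B.~Mazur and A.~Wiles, \emph{Class fields of abelian extensions of $\QQ$}, Invent. Math. \textbf{76} (1984).

\bibitem[PS1]{PS1} R.~Pollack and G.~Stevens, \emph{Overconvergent modular symbols and $p$-adic $L$-functions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{44} (2011).

\bibitem[PS2]{PS2} R.~Pollack and G.~Stevens, \emph{Critical slope $p$-adic $L$-functions}, J. Lond. Math. Soc. \textbf{87} (2013).

\bibitem[Ri]{Ri} K.~Ribet, \emph{A modular construction of unramified $p$-extensions of $\QQ(\mu_p)$}, Invent. Math. \textbf{34} (1976).

\bibitem[Se]{Se} J.-P.~Serre, \emph{Abelian $l$-adic representations and elliptic curves}, Benjamin, 1968.

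\bibitem[Vi]{Vi} M.~Vi\v{s}ik, \emph{Nonarchimedean measures associated with Dirichlet series}, Mat. Sb. \textbf{99} (1976).

\end{thebibliography}
\end{document}
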